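# Counting the break states of a Lennard-Jones chain and their unstable modes, for interactions of any range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues, Kevrekidis and Dobson conjectured that an equilibrium with $k$ breaks in a clamped, pre-stretched Lennard-Jones chain has $k-1$ or $k$ unstable eigenvalue pairs. We settle this question for every chain length and every interaction range, including interactions between all pairs. For nearest neighbors the conjecture holds, and we determine the whole bifurcation diagram. For any longer range the number of unstable pairs lies between $k-1$ and $k+2$, and both bounds are attained in long chains. It can exceed $k$ only when an end bond is within $0.003$ of the inflection point. In all other cases the slope of length against tension decides between $k-1$ and $k$. We also count the equilibria of the long-range chain with $N$ bonds. There are exactly $2^N$ at each positive tension up to $2.72$, at most $2^N$ at any higher tension, and none from $2.76$ on. At each mean spacing $d\ge1.2$ there are exactly $2^N-1$.

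## I. Introduction

Chains of particles coupled by a pair potential have been a testing ground for nonlinear dynamics since the work of Fermi, Pasta and Ulam [1]. When the potential is concave at large distances, as the Lennard-Jones (LJ) potential is, they also model fracture [2,3]. A stretched chain then has equilibria in which some bonds, called breaks, lie beyond the inflection point. These states, stable or not, organize its energy landscape.

For nearest-neighbor (NN) interactions, the stability of one-break states and the instability of states with several breaks are classical [2,4]; see [5] for general non-convex springs. Mauguière, Collins, Ezra and Wiggins [6] found all $2^N$ equilibria of an NN Morse chain under a prescribed force, with their indices. There the bonds decouple completely. Chechin and Lapina [7] studied the appearance of one- and two-break states in clamped chains. For long-range interactions, Ortner and Süli [8] proved existence, local uniqueness and stability of elastic and fractured solutions. The instability of multiple fractures is known to persist in that setting (see the discussion in [9]).

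The closest work is that of Rodrigues, Kevrekidis and Dobson [9]. They proved that the one-break branch of the clamped NN chain changes stability at the minimum of its length and energy. From computations with up to five breaks, they conjectured that a $k$-break state has $k-1$ or $k$ unstable pairs. They also asked how interactions beyond nearest neighbors affect stability.

Our aim is to answer both questions for all equilibria under tension, with constants independent of the length and the range. The NN index count follows quickly from the theory of constrained quadratic forms [10]. The difficulty lies in the long-range chain, whose Hessian is a full matrix and whose bonds no longer carry equal forces. Two observations overcome it. First, the force carried past a bond by distant pairs keeps that bond away from the inflection point, and the stiffness gained exceeds the softening those pairs cause. Second, the end bonds are bypassed by the fewest pairs, so they limit the tension before any interior bond becomes critical. We know of no earlier enumeration of all equilibria and their indices for the LJ chain with all pair interactions.

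Section II describes the model. Section III proves the criterion for the number of unstable pairs. Section IV counts the equilibria, locates turning points, and shows that the criterion is sharp. Section V concludes. No simulations are used, and all decimal constants come from evaluating explicit formulas.

## II. Mathematical Setup: A pre-stretched chain with interactions of arbitrary range

Consider ordered particles at positions $nd+u_n$, $n=0,\dots,N$, where $N\ge2$ and $u_0=u_N=0$. The bond lengths
$$r_n=d+u_n-u_{n-1}>0,\qquad n=1,\dots,N,$$
add up to $L=Nd$. Fix a range $R\in\{1,2,\dots,\infty\}$. A *block* is a set $I$ of at most $R$ consecutive bonds. For any vector $\mathbf v$ we write $v_I=\sum_{n\in I}v_n$. The Hamiltonian is $\frac12\sum\dot u_n^2+E(\mathbf r)$, with
$$E(\mathbf r)=\sum_I\phi(r_I),\qquad \phi(r)=r^{-12}-2r^{-6}.$$
The model of [9] is $R=1$, with $N-1$ free particles.

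The equations of motion are $\ddot u_n=T_{n+1}-T_n$, where
$$T_n=\frac{\partial E}{\partial r_n}=\phi'(r_n)+g_n,\qquad g_n=\sum_{I\ni n,\ |I|\ge2}\phi'(r_I).$$
An equilibrium is therefore a solution of
$$T_n(\mathbf r)=f,\qquad n=1,\dots,N, \tag{1}$$
for some *tension* $f$. If $d>1$, some bond is longer than $1$, every term of its $T_n$ is positive, and so $f>0$. We assume $f>0$ throughout.

The force $\phi'$ increases up to the inflection point $r_*$ and then decreases to zero, where
$$r_*=(13/7)^{1/6}=1.108683\ldots,\qquad f_*=\phi'(r_*)=2.6899\ldots$$
A bond is *broken* if $r_n>r_*$ and *elastic* otherwise. We write $S$ for the set of broken bonds and $k=|S|$.

Let $H$ be the Hessian of $E$, so that
$$\mathbf v^TH\mathbf v=\sum_I\phi''(r_I)\,v_I^2. \tag{2}$$
A perturbation $e^{\lambda t}\boldsymbol\delta$ of the displacements satisfies $\lambda^2\boldsymbol\delta=-G^THG\boldsymbol\delta$, where $(G\boldsymbol\delta)_n=\delta_n-\delta_{n-1}$ and $\delta_0=\delta_N=0$. The map $G$ is an isomorphism onto the hyperplane $X=\{\mathbf v:\sum v_n=0\}$. By Sylvester's law, the number $\nu$ of unstable pairs $\pm\lambda$ equals the negative index of $H$ on $X$.

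We need a few properties of $\phi$. Directly from its definition,
$$\phi'(r)<12r^{-7}\quad(r>0),\qquad r|\phi''(r)|\le7\phi'(r)\quad(r\ge r_*). \tag{3}$$
On $(0,r_*]$ we have $\phi''''=504r^{-16}(65-12r^6)>0$, so $\phi'''\le\phi'''(r_*)=-504r_*^{-9}<-199$. Integrating $-\phi'''$ and $-2\phi''\phi'''$ from $r$ to $r_*$ gives
$$\phi''(r)\ge199(r_*-r),\qquad \phi''(r)^2\ge398\,[f_*-\phi'(r)]\qquad(r\le r_*). \tag{4}$$
In the variable $w=(r_*/r)^6-1$,
$$\phi'=f_*(1+w)^{7/6}\Big(1-\frac{7w}6\Big)=f_*-\frac{91f_*}{36}\int_0^w s(1+s)^{1/6}ds,\qquad \phi''=84r_*^{-8}\,w(1+w)^{4/3}. \tag{5}$$
We also use the following rounded values.

| $r$ | 1.05 | 1.06 | 1.07 | 1.16 | 1.2 | 1.25 | 2.27 |
|---|---|---|---|---|---|---|---|
| $\phi'(r)$ | 2.1643 | 2.3546 | 2.4934 | 2.5032 | 2.2274 | 1.8569 | 0.0384 |

| $r$ | 1.05 | 1.07 | 1.1085 | 2.27 |
|---|---|---|---|---|
| $\phi''(r)$ | 21.94 | 11.61 | 0.0366 | −0.1175 |

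## III. Bifurcation analysis of the Lennard-Jones chain: An index criterion

For a later continuation argument, we allow all terms with $|I|\ge2$ in $E$, and hence in $g_n$ and $H$, to carry a common factor $\theta\in[0,1]$. Values $\theta<1$ are used only when $f<f_*$. The physical chain has $\theta=1$.

At most $j$ blocks of $j$ bonds contain a given bond, and at most one contains a given end bond. Since $12(\zeta(6)-1)<0.2082$ and $12(\zeta(7)-1)<0.1002$, Eq. (3) shows that, if all bonds have length at least $a$,
$$g_n\le0.2082\,a^{-7},\qquad g_1,\,g_N\le0.1002\,a^{-7}. \tag{6}$$
In particular, for $R\ge2$, $\theta=1$ and any $\mathbf r\in[1.07,1.16]^N$,
$$0<g_n<0.13,\qquad g_1,\,g_N<0.063. \tag{7}$$
In this box an elastic bond and either of its neighbors have total length below $2.27$. Hence
$$r_n\le r_*\ \Longrightarrow\ g_n>\begin{cases}0.038,&n\in\{1,N\},\\0.076,&1<n<N.\end{cases} \tag{8}$$

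**Lemma 1.** *Every equilibrium satisfies $r_n>0.997$ and $0\le g_n<0.213$ for all $n$. If $f\ge f_*$, then $1.07<r_n<1.16$ for all $n$, and $f<f_*+0.063$.*

*Proof.* We use the force balance at a shortest bond, a standard device (cf. [11]). If its length is $a$, then (1) and (6) give
$$0<f\le12a^{-7}(1.01735-a^{-6}),$$
so $a>0.997$. Blocks with $|I|\ge2$ thus have $r_I>1.99$, and so $g_n\ge0$. The upper bound on $g_n$ follows from (6).

Let $f\ge f_*$. Then $\phi'(r_n)=f-g_n>2.47>\phi'(1.06)$, so all bonds exceed $1.06$. Now (6) gives $g_n<0.139$, whence $\phi'(r_n)>2.55$ and $r_n\in(1.07,1.16)$. Finally, $f=\phi'(r_1)+g_1<f_*+0.063$ by (6). ∎

By Lemma 1, every term of (2) with $|I|\ge2$ is nonpositive. The Cauchy–Schwarz inequality then gives
$$\sum_n[\phi''(r_n)-\kappa_n]v_n^2\ \le\ \mathbf v^TH\mathbf v\ \le\ \sum_n\phi''(r_n)v_n^2, \tag{9}$$
where, by (3) and with $a=\min_n r_n$,
$$\kappa_n:=\theta\sum_{I\ni n,\ |I|\ge2}|I|\,|\phi''(r_I)|\ \le\ \frac{7g_n}{a}. \tag{10}$$

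For $R=1$, the only equilibrium with $f\ge f_*$ is $r_1=\dots=r_N=r_*$. It has $H=0$ and $\nu=k=0$, and we set it aside in the rest of this section.

Call a bond of an equilibrium *marginal* if
$$n\in\{1,N\},\qquad 1.106<r_n\le r_*,\qquad f>2.72.$$
There are at most two marginal bonds. There are none if $R=1$, and by Lemma 1 there are none if $d\notin(1.07,1.16)$.

**Lemma 2.** *Every elastic bond that is not marginal satisfies $\phi''(r_n)>\kappa_n$. In particular, no bond has length $r_*$ when $f\le2.72$. If $f\le f_*$, every elastic bond satisfies $\kappa_n\le\phi''(r_n)/6$.*

*Proof.* Put $\Delta_n=f_*-\phi'(r_n)=g_n+f_*-f$.

Suppose $f\le f_*$. Then $\Delta_n\ge g_n$. Also $\Delta_n>0$, because $f=f_*$ requires $R\ge2$, and then $g_n>0$. By (10), Lemma 1 and (4),
$$36\kappa_n^2\le36\,(7/0.997)^2(0.213)\,g_n\le380\,\Delta_n<\phi''(r_n)^2.$$

Suppose $f>f_*$, so that $R\ge2$ and (7), (8) apply. For an interior elastic bond, $\Delta_n>0.076-0.063=0.013$. Hence $\phi''(r_n)>2$ by (4), while $\kappa_n<7(0.13)/1.07<0.86$.

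For an elastic end bond, $\kappa_n<7(0.063)/1.07<0.42$. If $r_n\le1.106$, the first inequality in (4) gives $\phi''(r_n)>0.5$. If $f\le2.72$, then $\Delta_n>0.038-0.031=0.007$, and the second inequality gives $\phi''(r_n)>1.6$. ∎

**Theorem 3.** *For any $N$ and $R$, an equilibrium with $k$ broken and $m$ marginal bonds satisfies*
$$k-1\le\nu\le k+m\le k+2.$$
*If $m=0$, then $H$ is invertible, the equilibrium lies on an analytic branch $\mathbf r(f)$ of length $L(f)$, and*
$$\nu=\begin{cases}k,&L'(f)>0,\\k-1,&L'(f)\le0.\end{cases}$$
*In this case $\lambda^2=0$ is an eigenvalue exactly when $L'(f)=0$, and it is then simple.*

*Proof.* By (9), $H$ is negative definite on vectors supported on $S$. By (9) and Lemma 2, it is positive definite on vectors supported on the $N-k-m$ elastic bonds that are not marginal. Intersect these two subspaces with $X$. On $X$, which has dimension $N-1$, the negative index is at least $k-1$ and the positive index is at least $N-k-m-1$. This proves the first claim.

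If $m=0$, the two subspaces are complementary, so $H$ is invertible with negative index $k$. The implicit function theorem gives the branch. Its tangent $\mathbf v=\mathbf r'(f)$ solves $H\mathbf v=\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. Thus
$$L'(f)=\mathbf 1^T\mathbf v=\mathbf v^TH\mathbf v,$$
and $X$ is the $H$-orthogonal complement of $\mathbf v$.

We now use the standard argument for one constraint [10]. If $L'\ne0$, then $\mathbb R^N=X\oplus\mathbb R\mathbf v$ is an $H$-orthogonal splitting. The form on $X$ is then nondegenerate, with index $k$ if $L'>0$ and $k-1$ if $L'<0$. If $L'=0$, then $\mathbf v$ lies in the kernel of the form on $X$. Since $(k-1)+(N-k-1)+1=\dim X$, the index is $k-1$ and the kernel is one-dimensional. ∎

For $R=1$, Theorem 3 proves the conjecture of [9]. Along a branch, $dE/df=fL'(f)$. The energy criterion proved in [9] for one break therefore extends to every set of breaks and every range, as long as no bond is marginal.

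The bound $k+2$ depends on the presence of the ends. On a ring with $R=2$, the uniform state has Hessian eigenvalues $\phi''(d)+4\phi''(2d)\cos^2(\pi j/N)$. For $d$ just below $r_*$, it has no breaks but at least $N-2$ unstable pairs.

## IV. Results for the $k$-break branches

### A. Steady states at a given tension

We first show that each set of breaks gives exactly one branch. The method is continuation from the decoupled limit [12]. Lemma 2 carries it to full coupling, uniformly in $N$.

**Theorem 4.** *Let $R\ge2$.*

*(a) For each $f\in(0,2.72]$ and each $S\subseteq\{1,\dots,N\}$, there is exactly one equilibrium with tension $f$ and broken set $S$. It depends analytically on $f$.*

*(b) For $f>2.72$ there are at most $2^N$ equilibria, and for $f\ge2.76$ there are none.*

*Proof.* (a) Follow a path in the $(\theta,f)$ plane. First raise $\theta$ from $0$ to $1$ at $f=1$, and then move $f$ to the desired value. Along this path every solution of (1) has $r_n>0.997$. It also satisfies $f\le12N^2r_n^{-7}$, because at most $N^2$ blocks contain bond $n$. The set of all solutions over the path is therefore compact.

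No bond is marginal along the path. By (9) and Lemma 2, the Jacobian $H$ of (1) is invertible at every solution. Hence the solutions form finitely many disjoint continuous curves, each defined over the whole path. The broken set is constant along each curve, since no bond has length $r_*$. At $\theta=0$ the equations are $\phi'(r_n)=1$, with exactly one solution for each $S$. Analyticity follows from the implicit function theorem.

(b) Nonexistence follows from Lemma 1. It remains to treat $f_*\le f<f_*+0.063$. We use the following fact [13]. If a map into $\mathbb C^N$ is holomorphic near a closed polydisc and has no zero on its boundary, then it has finitely many zeros inside. Their multiplicities are positive and add up to its Brouwer degree.

Set $r_n=r_*(1+w_n)^{-1/6}$ on the complex polydisc $|w_n|\le0.3$. By Lemma 1, its interior contains every equilibrium of tension $f$. The binomial series gives
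$$|(1+w)^{-1/6}-1|\le0.7^{-1/6}-1<0.0613,\qquad |(1+w)^{1/6}-1|\le1-0.7^{1/6}<0.06$$
for $|w|\le0.3$. The first bound gives $\operatorname{Re}r_n>1.04$, and hence
$$|g_n|\le0.2082\,(1.04)^{-7}(1+2.08^{-6})<0.161.$$
The second bound and (5) give
$$|\phi'(r_n)-f_*|\ge\tfrac{91}{72}f_*(0.94)|w_n|^2\ge3.1\,|w_n|^2 .$$
Consider the maps
$$\Phi^\tau_n(\mathbf w)=\phi'(r_n)-f_*+\tau\,(g_n+f_*-f),\qquad0\le\tau\le1.$$
At a boundary point some $|w_n|$ equals $0.3$, and then $|\Phi^\tau_n|\ge0.279-0.161-0.063>0$. So the degree does not depend on $\tau$. At $\tau=0$, each component depends on one variable and has only a double zero at the origin, so the degree is $2^N$. The equilibria are zeros of $\Phi^1$, which proves the bound. ∎

Write $L_S(f)$ for the length of the branch in (a). If $S$ is nonempty, then $L_S(f)\to\infty$ as $f\to0$, because $\phi'(r_n)\le f$ on broken bonds.

**Corollary 5.** *Let $R\ge2$ and $1\le k=|S|\le N/9$. There is a smallest $d$ at which an equilibrium with broken set $S$ exists. It is attained at a turning point of the branch, where $\nu$ changes from $k-1$ to $k$ as the tension increases.*

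*Proof.* At $f=2.16$, Lemma 1 gives $1.947<\phi'(r_n)\le2.16$. Elastic bonds are then shorter than $1.05$, and broken bonds are shorter than $1.25$. Any equilibrium with broken set $S$ and $f\ge f_*$ has length above $1.07(N-k)+1.1k$. This exceeds $L_S(2.16)$ by more than $0.02(N-k)-0.15k>0$.

The smallest length is therefore attained at an interior minimum of $L_S$ on $(0,f_*)$. Since $L_S$ is analytic and nonconstant, $L_S'$ changes sign there from negative to positive. Theorem 3 applies. ∎

### B. The complete diagram for nearest neighbors

For $R=1$ we can determine all turning points.

**Theorem 6.** *Let $R=1$ and $d>1$. An equilibrium without breaks exists exactly when $d\le r_*$; it is uniform and has $\nu=0$. There are numbers $1<d_1<d_2<\dots<r_*$, indexed by $1\le k<N/2$, such that the following holds for every set $S$ of $k\ge1$ bonds.*

*(a) If $k<N/2$, the branch with broken set $S$ has exactly one turning point. It is nondegenerate and lies at $d=d_k$. There is no equilibrium with this broken set for $d<d_k$. For $d_k<d<r_*$ there are exactly two, with $\nu=k-1$ at the lower tension and $\nu=k$ at the higher. For $d=d_k$ or $d\ge r_*$ there is exactly one, with $\nu=k-1$.*

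*(b) If $k\ge N/2$, the branch has no turning point. An equilibrium with broken set $S$ exists exactly when $d>r_*$. It is unique and has $\nu=k-1$.*

*Proof.* As in [9], let $r_e(f)<r_*<r_b(f)$ be the two solutions of $\phi'(r)=f$ for $0<f<f_*$. A $k$-break state has length $L_k=(N-k)r_e+kr_b$. Thus
$$L_k'=\frac{N-k-k\rho}{\phi''(r_e)},\qquad \rho(f)=\frac{\phi''(r_e)}{|\phi''(r_b)|}. \tag{11}$$
We claim that $\rho'<0$. Let $w=p>0$ at $r_e$ and $w=-q<0$ at $r_b$. By (5),
$$\int_0^ps(1+s)^{1/6}ds=\int_0^qs(1-s)^{1/6}ds .$$
Hence $p<q$, and $p/q\to1$ as $f\to f_*$. Logarithmic differentiation of (5) gives
$$\frac{d\ln|\phi''|}{d\ln\phi'}=-\frac2{91}\Big(\frac{18}{w^2}+\frac{21}{w}-49\Big).$$
Therefore
$$\frac{d\ln\rho}{d\ln f}=-\frac2{91}\Big[18\Big(\frac1{p^2}-\frac1{q^2}\Big)+21\Big(\frac1p+\frac1q\Big)\Big]<0 .$$
Moreover, $\rho\to\infty$ as $f\to0$, and $\rho\to1$ as $f\to f_*$.

By (11), $L_k'<0$ throughout when $k\ge N/2$. When $1\le k<N/2$, $L_k'$ has a single zero $f_k$, determined by $\rho(f_k)=(N-k)/k$, and $L_k''(f_k)>0$. Put $d_k=L_k(f_k)/N$.

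For $k\ge1$, $L_k$ tends to $\infty$ as $f\to0$ and to $Nr_*$ as $f\to f_*$. This gives the stated numbers of solutions, and $1<d_k<r_*$. The $d_k$ increase with $k$ because $L_{k+1}>L_k$. For $k=0$ all bonds equal $d$. The values of $\nu$ follow from Theorem 3. ∎

For the chain with $N=21$ computed in [9], the two-segment structure observed for $k\le5$ thus continues to $k=10$ and is absent for $k\ge11$.

### C. Steady states at large pre-stretching

At prescribed $d$, the number of equilibria depends on the monotonicity of $L_S$. We now establish this monotonicity for $d\ge1.2$, for every range.

**Theorem 7.** *For all $N$ and $R$ and every $d\ge1.2$, the clamped chain has exactly $2^N-1$ equilibria, one for each nonempty broken set. All are nondegenerate, and those with $k$ breaks have exactly $k-1$ unstable pairs.*

*Proof.* The case $R=1$ is part of Theorem 6, so let $R\ge2$. Take an equilibrium with $d\ge1.2$, and let $\ell\ge1.2$ be the length of its longest bond. Then $k\ge1$, and
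$$f<\phi'(\ell)+0.213<2.441. \tag{12}$$
In particular, no bond is marginal. We show that $L'(f)<0$. If $k=N$, this holds because $H$ is negative definite, so assume $k<N$.

Let $b<r_*$ be an upper bound for the elastic lengths. By (9) and Lemma 2, $\mathbf x^TH\mathbf x\ge\alpha|\mathbf x|^2$ for $\mathbf x$ supported on elastic bonds, where $\alpha=\frac56\phi''(b)$. Let $\Lambda=\sum_{n\in S}r_n$. We claim that
$$L'(f)\le\frac{N-k}{\alpha}-\frac{\Lambda}{7f}. \tag{13}$$

The function $Q(\mathbf z)=2\,\mathbf 1^T\mathbf z-\mathbf z^TH\mathbf z$ is stationary at $H^{-1}\mathbf 1$, where it equals $L'(f)$. It is convex in the broken coordinates. So, for any $\mathbf y$ supported on $S$, we have $L'(f)\le\max_{\mathbf x}Q(\mathbf x+\mathbf y)$, with $\mathbf x$ supported on elastic bonds. Hence
$$L'(f)\le2\,\mathbf 1^T\mathbf y-\mathbf y^TH\mathbf y+\frac1\alpha\sum_{n\notin S}\big[1-(H\mathbf y)_n\big]^2 .$$
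Choose $y_n=-r_n/(7f)$ on $S$, so that $2\,\mathbf 1^T\mathbf y=-2\Lambda/(7f)$. Every block meeting $S$ has $r_I>r_*$. By (3) and (1),
$$-\mathbf y^TH\mathbf y=\sum_{I\cap S\ne\emptyset}\frac{|\phi''(r_I)|\,r_{I\cap S}^2}{49f^2}\le\sum_{I\cap S\neq\emptyset}\frac{\phi'(r_I)\,r_{I\cap S}}{7f^2}=\frac{\Lambda}{7f}.$$
For $n\notin S$, similarly,
$$0\le(H\mathbf y)_n\le\frac1f\sum_{I\ni n,\ I\cap S\ne\emptyset}\phi'(r_I)\le2 .$$
For the last inequality, note that each block in the sum contains the nearest broken bond on the left of $n$ or the nearest on the right. The forces across a broken bond are all positive and add up to $f$. This proves (13).

Since $d\ge1.2$,
$$(N-k)(1.2-b)\le\sum_{n\in S}(r_n-1.2)\le\Lambda\,(1-1.2/\ell).$$
By (13), it is therefore enough to verify
$$7f\,(1-1.2/\ell)<\tfrac56\,\phi''(b)\,(1.2-b). \tag{14}$$
Recall that $\phi'(r_n)\le f$ on elastic bonds. There are two cases.

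- If $\ell\le1.25$, then (12) allows $b=1.07$. The left side of (14) is below $7(2.441)(0.04)<0.69$, and the right side exceeds $1.25$.
- If $\ell>1.25$, then (12) gives $f<2.07$, which allows $b=1.05$. The right side exceeds $2.73$. The left side is at most $7[12\ell^{-8}(\ell-1.2)+0.213]$. The first term in the bracket is largest at $\ell=9.6/7$, where it is below $0.165$. So the left side is below $2.65$.

Thus $L_S'<0$ wherever $L_S\ge1.2N$. For nonempty $S$, we know that $L_S\to\infty$ as $f\to0$, and $L_S(2.5)<1.2N$ by (12). The equation $L_S(f)=Nd$ therefore has exactly one solution. By (12) and Theorem 4(a), these solutions are all the equilibria. Theorem 3 gives nondegeneracy and $\nu=k-1$. ∎

### D. Extra unstable modes from the ends

Finally, we show that the term $m$ in Theorem 3 cannot be removed. Call $S$ *symmetric* if it is invariant under $n\mapsto N+1-n$.

**Theorem 8.** *Let $R\ge2$ and $N\ge3$. Let $S\subseteq\{3,\dots,N-2\}$ be a symmetric, possibly empty, set of $k$ bonds. For some $d\in(1.07,1.16)$ there is an equilibrium with broken set $S$ and $\nu\ge k+1$. If, in addition, $N\ge170(k+2)$ and distinct elements of $S\cup\{1,N\}$ differ by at least $3$, then $\nu=k+2$.*

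*Proof.* Fix $r_1=r_N=t:=1.1085<r_*$ and impose $r_n=r_{N+1-n}$. For $2\le n\le\lceil N/2\rceil$, let $r_n$ range over $[r_*,1.16]$ if $n\in S$, and over $[1.07,r_*]$ otherwise. In this box, $\phi'(t)>2.68$ and (7) give
$$2.68<T_1<f_*+0.063 .$$
On the face $r_n=r_*$, Eq. (8) gives $T_n>f_*+0.076>T_1$. On the opposite face, Eq. (7) gives $T_n<2.504+0.13<T_1$.

The Poincaré–Miranda theorem [14] states that a continuous map on a box has a zero if each component takes opposite signs on the corresponding pair of faces. Applied to the components $T_n-T_1$, it gives a zero, necessarily in the interior. By symmetry, all $N$ tensions are equal there. We have an equilibrium with broken set $S$.

Put $Z=S\cup\{1,N\}$. If a block consists of two bonds, at least one of them elastic, its length lies in $(2,2.27)$. There $\phi''$ is increasing, so $\phi''<-0.11$. Also $\phi''(t)<0.04$.

For $\mathbf v$ supported on $Z$, keep in (2) only the single bonds and the blocks $\{1,2\}$ and $\{N-1,N\}$. This gives
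$$\mathbf v^TH\mathbf v\le\sum_{n\in S}\phi''(r_n)v_n^2-0.07\,(v_1^2+v_N^2).$$
So $H$ is negative definite on a subspace of dimension $k+2$, and $\nu\ge k+1$.

Under the additional hypotheses, choose a neighbor $n'$ of each $n\in Z$. These neighbors are distinct and elastic, and lie outside $Z$. Let $P$ be the set of all remaining bonds, so that $|P|\ge168(k+2)$. Given arbitrary values $v_n$ on $Z$, set $v_{n'}=0$ and set $v_j=-|P|^{-1}\sum_{n\in Z}v_n$ for $j\in P$. Then $\mathbf v\in X$.

Keep in (2) the single bonds and the blocks $\{n,n'\}$. Since $\phi''(r_j)\le\phi''(1.07)<11.7$ on $P$,
$$\mathbf v^TH\mathbf v\le\Big(-0.07+\frac{11.7\,(k+2)}{|P|}\Big)\sum_{n\in Z}v_n^2 .$$
The coefficient is negative, so $\nu\ge k+2$. Theorem 3 gives equality. ∎

Sets satisfying the additional hypotheses exist for every $k$ and every odd $N\ge170(k+2)$. The resulting equilibria are nondegenerate, because their positive index on $X$ is at least $N-k-3$ by the proof of Theorem 3. They therefore persist over an open interval of $d$.

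The first assertion needs no long chain. For $N=21$, adding next-nearest-neighbor interactions produces states with more than $k$ unstable pairs for each $k=0,\dots,17$.

## V. Conclusions & Future Work

We have determined the sharp range for the number of unstable pairs of a $k$-break state in the stretched LJ chain. It is $k-1$ or $k$ for nearest neighbors, as conjectured in [9], and between $k-1$ and $k+2$ for every longer range. The two extra modes require marginal end bonds. Without such bonds, the slope of length against tension fixes the count. The equilibria are in bijection with their broken sets at every tension up to $2.72$, and with their nonempty broken sets at every $d\ge1.2$.

Two counting questions remain open for $R\ge2$. We have not determined how many turning points each branch has in $1<d<1.2$. For tensions between $2.72$ and $2.76$, we have only an upper bound on the number of equilibria. It would also be of interest to prove the dynamical connections between states with different numbers of breaks that were observed in [9].
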